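\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Bohr}{\operatorname{Bohr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Simultaneous popular differences]{Optimal bounds for simultaneous popular differences in the polynomial Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

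\begin{document}

\begin{abstract}
Fix finitely many patterns $x,x+P_1(y),\dots,x+P_m(y)$, each given by integer polynomials of distinct degrees that vanish at $0$. We prove that if $N\geq\exp(\eps^{-Cr})$, then any $r$ subsets of $\{1,\dots,N\}$ have a common popular difference: for one value of $y$, every pattern occurs in every set with density at least the random density minus $\eps$. Such $y$ make up almost all of a polynomial Bohr set. The bound is optimal in both $\eps$ and $r$, apart from the constant $C$. This strengthens a theorem of Shao and Wang, which treats one set and one pattern and requires $N\geq\exp(\exp(\eps^{-C}))$.
\end{abstract}

\maketitle

\section{Introduction}

By Szemer\'edi's theorem, a set of integers of positive density contains arbitrarily long arithmetic progressions. Bergelson and Leibman \cite{BL} showed that it also contains a configuration
\begin{equation}\label{pattern}
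x,\ x+P_1(y),\ \dots,\ x+P_m(y)\qquad (y\neq0)
\end{equation}
whenever $P_1,\dots,P_m\in\Z[y]$ vanish at $0$. We call $\bP=(P_1,\dots,P_m)$ a \emph{distinct-degree family} if, in addition, the $P_i$ are nonzero and no two have the same degree. For such families Peluse \cite{Pe}, building on work with Prendiville \cite{PP}, proved that density $(\log\log N)^{-c}$ in $[N]=\{1,\dots,N\}$ forces \eqref{pattern}. Shao and Wang \cite{SW} lowered this to $(\log N)^{-c}$. See \cite{AS,KMTT} for related results.

One can ask for much more than a single configuration. Say that $y$ is \emph{$\eps$-popular} for a set $A\subset[N]$ and a family $\bP$ if
\[
\#\{x\in A: x+P_1(y),\dots,x+P_m(y)\in A\}\geq\bigl((|A|/N)^{m+1}-\eps\bigr)N.
\]
The study of such differences began with Bergelson, Host and Kra \cite{BHK}. The earlier work closest to ours is as follows.

\begin{itemize}
\item Three-term arithmetic progressions have popular differences by a theorem of Green \cite{Gr}. Fox, Pham and Zhao \cite{FPZ} showed that the threshold for $N$ is a tower of height $\asymp\log(1/\eps)$.
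\item Frantzikinakis and Kra \cite{FK} proved a qualitative result for linearly independent polynomials. Lyall and Magyar \cite{LM1} gave an effective one for $m=1$. Peluse, Prendiville and Shao \cite{PPS} showed that $N\geq\exp(\eps^{-O(1)})$ suffices for $x,x+y,x+y^2$; see also \cite{GMZ} for related work in higher dimensions.
\item For a general distinct-degree family, Shao and Wang \cite[Theorem 1.2]{SW} showed that $N\geq\exp(\exp(\eps^{-O(1)}))$ suffices. They remark that removing one exponential appears to need a sharper inverse theorem.
\item Lyall and Magyar \cite{LM2} found a difference that is popular for several two-point patterns at once. For longer polynomial progressions, simultaneous popularity has been studied over finite fields by Conlon, Dong and Hong \cite{CDH}, and subsequently in \cite{Ho,QB,SZ}.
\end{itemize}

Our main result gives simultaneous popular differences in the integers, with a single exponential bound.

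\begin{theorem}[Simultaneous popular difference]\label{thm:main}
Let $\CF$ be a finite collection of distinct-degree families. There is a constant $C=C(\CF)$ with the following property. Let $\eps\in(0,1/2)$, $r\geq1$ and $N\geq\exp(\eps^{-Cr})$, and let $A_1,\dots,A_r\subset[N]$. Then some positive integer $y$ is $\eps$-popular for $A_t$ and $\bP$, for every $1\leq t\leq r$ and every $\bP\in\CF$.
\end{theorem}

No independence between different members of $\CF$ is needed. For instance, $\CF$ may consist of $(y,y^2,y^3)$, $(2y,y^2+y)$ and all their subfamilies. Taking $r=1$, we see that a set of density $\delta\geq(\log N)^{-c}$ contains at least $(1-o(1))\delta^{m+1}N$ copies of each pattern, all with the same $y$. So Theorem \ref{thm:main} contains both the density theorem and the popular difference theorem of \cite{SW}.

The proof shows where the popular differences lie. For $\theta\in\R^D$, let $\|\theta\|$ be the largest distance from a coordinate of $\theta$ to $\Z$. Let $d$ be the largest degree in $\CF$. A \emph{polynomial Bohr set} of rank $D$ is a set
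\[
Y(\gamma,\rho,q,M)=\{y\in q[M]:\ \|y^j\gamma\|\leq\rho\text{ for }1\leq j\leq d\},\qquad\gamma\in\Q^D,
\]
where $q[M]=\{q,2q,\dots,Mq\}$.

\begin{theorem}[Bohr structure]\label{thm:bohr}
In the setting of Theorem \ref{thm:main}, there is a polynomial Bohr set $Y=Y(\gamma,\rho,q,M)$ of rank at most $(r/\eps)^C$, with
\[
q,\ \rho^{-1},\ M/|Y|\leq\exp(\eps^{-Cr})\qquad\text{and}\qquad M\geq N^{\eps^{Cr}},
\]
such that at least $(1-\eps)|Y|$ elements of $Y$ are $\eps$-popular for every $A_t$ and every $\bP\in\CF$. For each $y\in Y$ and $\bP\in\CF$, the points \eqref{pattern} are distinct.
\end{theorem}

The threshold is singly exponential in $1/\eps$ and doubly exponential in $r$. Both features are necessary.

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $0<\eps<c$ and $r\geq1$, there are $N\geq\exp(\eps^{-cr})$ and $A_1,\dots,A_r\subset[N]$ with the following property: no $y\neq0$ is $\eps$-popular for all of $A_1,\dots,A_r$ and the family $(y,2y+y^5)$.
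\end{theorem}

A lower bound for the average count produces one popular difference, but not a common one. For that we must restrict $y$ to a Bohr set, whose density is exponentially small in $1/\eps$. If the inverse theorem of \cite{SW} is applied at that precision, it leaves exponentially many denominators, and making $y$ divisible by all of them costs a second exponential. Our main new tool, Theorem \ref{thm:relative}, is an inverse theorem on polynomial Bohr sets that avoids this loss. Each use of it still raises the modulus to a fixed power, as in \cite{SW}. We therefore limit the number of uses to $O(r\log(1/\eps))$, by extending the mean cube density increment of Fox and Pham \cite{FP,FPZ} to patterns of any length.

Two limitations should be stated. First, we do not lower the density $(\log N)^{-c}$ needed for a single configuration; we strengthen the conclusion at that density. Second, it is natural to expect Theorem \ref{thm:main} for all linearly independent families, and we have not proved this. The missing ingredient is a substitute for Theorem \ref{thm:SW} when degrees may coincide.

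Section \ref{sec:inverse} derives the forms of the inverse theorem that we need, and Section \ref{sec:relative} uses them to prove a regularity lemma relative to sparse weights. Section \ref{sec:bohr} treats Bohr sets. Theorem \ref{thm:bohr}, which implies Theorem \ref{thm:main}, is proved in Section \ref{sec:popular}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}.

\subsection*{Notation}
Fix an integer $C_0\geq1$ bounding the absolute values of the coefficients in $\CF$. Implied constants depend only on $d$ and $C_0$. We write $e(\theta)=e^{2\pi i\theta}$ and $\T=\R/\Z$, and $\omega(q)$ for the number of primes dividing $q$. Unless stated otherwise, functions on $\Z$ are real-valued and periodic, and $\E_x$ and $\|\cdot\|_p$ refer to the mean over a period. None of our bounds depends on the period.

Always $P_0=0$. Call a distinct-degree family \emph{full} if $m=d$, $\deg P_i=i$ for each $i\geq 1$, and its coefficients are bounded by $C_0$. Each member of $\CF$ becomes full after reordering and adjoining monomials. For a full family and a finite set $Y$, put $d_i=\max(i,1)$ and
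\[
\Lambda_Y(f_0,\dots,f_d)=\E_x\E_{y\in Y}\prod_{i=0}^df_i(x+P_i(y)).
\]
We write $\Lambda_\infty$ when $y$ runs over a common period of the $f_i$.

\section{Inverse theorems}\label{sec:inverse}

In this section $\bP$ is a full family.

\subsection{Bounded functions}
A polynomial $a_ky^k+\dots+a_1y\in\Z[y]$ has \emph{$(C_0,q)$-coefficients} if $a_k=aq^{k-1}$ for an integer $a$ with $0<|a|\leq C_0$, and $|a_j|\leq C_0|a_k|$ for all $j$. Our one deep input is the following extension of Peluse's inverse theorem \cite{Pe}.

\begin{theorem}[{\cite[Theorem 2.4]{SW}}]\label{thm:SW}
Let $Q_1,\dots,Q_m$ have $(C_0,q)$-coefficients and distinct degrees, the largest being $d$. Let $\delta\in(0,1/2)$ and $q^{d-1}M^d\leq N$. Suppose that $1$-bounded functions $g_0,\dots,g_m$ supported on $[N]$ satisfy
\[
\Bigl|\sum_{x\in\Z}\sum_{y\in[M]}g_0(x)\prod_{i=1}^mg_i(x+Q_i(y))\Bigr|\geq\delta NM.
\]
Then either $M\ll(q/\delta)^{O(1)}$, or there are positive integers $q'\ll\delta^{-O(1)}$ and $b'\ll1$ and $1$-bounded functions $\phi_1,\dots,\phi_m:\Z\to\mathbb C$, not necessarily periodic, such that
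\[
\sup_x|\phi_i(x+q'q^{b'})-\phi_i(x)|\ll(q/\delta)^{O(1)}M^{-\deg Q_i},\qquad\Bigl|\sum_xg_i(x)\phi_i(x)\Bigr|\gg\delta^{O(1)}N.
\]
\end{theorem}

\begin{lemma}\label{lem:bounded}
There is a positive integer $b\ll1$ for which the following holds. Let $\delta\in(0,1/2)$ and $M\geq(q/\delta)^b$, and let $f_0,\dots,f_d$ be $1$-bounded with $|\Lambda_{q[M]}(f_0,\dots,f_d)|\geq\delta$. Then for each $0\leq i\leq d$ there are a positive integer $s\leq\delta^{-b}$ and a $1$-bounded function $\phi$ such that $|\E f_i\phi|\geq\delta^b$ and
\[
|\phi(x)-\phi(x')|\leq(q/\delta)^bM^{-d_i}|x-x'|\qquad\text{whenever }sq^b\mid x-x'.
\]
\end{lemma}

\begin{proof}
Suppose first that $i\geq1$. The polynomials $Q_l(z)=P_l(qz)/q$ have $(C_0,q)$-coefficients. For at least $\delta q/2$ classes $a\bmod q$, the functions $g_l(n)=f_l(a+qn)1_{[N]}(n)$ satisfy the hypothesis of Theorem \ref{thm:SW} with $\delta/4$ in place of $\delta$, provided that $N$ is a large enough multiple of the period. Let $b_0\ll1$ be an integer bound for $b'$, and let $H=\lceil(\delta/q)^{B}M^i\rceil$ for a large constant $B$. Shifting $\phi_i$ by $q'q^{b_0}h$ with $h\in[H]$ changes the correlation by at most half of its size. Averaging over $h$ gives
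\[
\E_n\bigl|\E_{h\in[H]}f_i(a+qn+q'q^{b_0+1}h)\bigr|\gg\delta^{O(1)}.
\]
One value $s$ of $q'$ serves for $\gg\delta^{O(1)}q$ classes $a$. With $v=sq^{b_0+1}$, the function $g=\E_{h\in[H]}f_i(\cdot+vh)$ therefore has $\|g\|_1\gg\delta^{O(1)}$. Take $\phi=\E_{h\in[H]}\operatorname{sgn}g(\cdot-vh)$. Then $\E f_i\phi=\|g\|_1$ and $|\phi(x+v)-\phi(x)|\leq2/H$.

For $i=0$ we use the device called stashing in \cite{Ma}. Write the count as $\E f_1G$, where $G$ is $1$-bounded and depends only on the other functions. Putting $G$ in place of $f_1$ gives the count $\E G^2\geq\delta^2$. By the first case, $|\E G\phi_1|\geq\delta^{O(1)}$ for some $\phi_1$ of the stated kind, with parameter $s_1$. So the count remains at least $\delta^{O(1)}$ in size when $f_1$ is replaced by $\phi_1$. Replace $f_2,\dots,f_d$ in turn in the same way. Then $\phi(x)=\E_{y\in q[M]}\prod_{l\geq1}\phi_l(x+P_l(y))$ and $s=s_1\cdots s_d$ have the required properties once $b$ is enlarged.
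\end{proof}

\subsection{Unbounded functions}
By a \emph{local factor} of modulus $Q$ we mean a periodic partition $\CB$ of $\Z$ into finite progressions of step $Q$, called atoms. The value of $\Pi_\CB f$ on an atom is the mean of $f$ on that atom. For Sections \ref{sec:inverse} and \ref{sec:relative}, fix $c=1/(2b(d+2))$ and an even integer $p\geq(d+1)(1+1/c)$.

\begin{lemma}\label{lem:unbounded}
Let $R\geq1$, let $\|f_l\|_p\leq1$ for $0\leq l\leq d$, and fix an index $i$.
\begin{enumerate}
\item Suppose that $M\geq(qR)^b$. Suppose also that for every $s\leq R$ there is a local factor $\CB$, with modulus divisible by $sq^b$ and atoms of diameter at most $(qR)^{-b-1}M^{d_i}$, such that $\|\Pi_\CB f_i\|_1\leq1/R$. Then $\Lambda_{q[M]}(f_0,\dots,f_d)\ll R^{-c}$.
\item If $f_i$ has mean zero on every residue class to every modulus $s\leq R$, then $\Lambda_\infty(f_0,\dots,f_d)\ll R^{-c}$.
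\end{enumerate}
\end{lemma}

\begin{proof}
By H\"older's inequality we may assume that $R$ is large. Let $f_l'=f_l1_{|f_l|\leq R^c}$. Our choice of $p$ gives $\|f_l-f_l'\|_{d+1}\leq1/R$, so passing to the $f_l'$ changes the count by $O(1/R)$. Suppose that the new count is at least $R^{-c}$ in size. Apply Lemma \ref{lem:bounded} to the functions $R^{-c}f_l'$ with $\delta=R^{-1/(2b)}$. We obtain $s\leq R$ and $\phi$ with $|\E f_i'\phi|\geq R^{-1/2}$. On each atom of the corresponding factor $\CB$, the function $\phi$ varies by at most $1/R$. Hence $|\E f_i'\phi|\leq\|\Pi_\CB f_i\|_1+2/R\leq3/R$, a contradiction. This proves (1).

For (2), let $T$ be a common period. Apply (1) with $q=1$, with $M$ a large multiple of $T$, and with atoms of step $s$ having $T$ terms.
\end{proof}

\subsection{Rational frequencies}
For $F:[H]\to\R$ and $\alpha\in\Q/\Z$, write $\widehat F(\alpha)=\E_{n\in[H]}F(n)e(-\alpha n)$. For $s\geq1$ define the real-valued periodic function
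\[
F_s(x)=\sum_{\alpha\text{ of order }s}\widehat F(\alpha)e(\alpha x).
\]
The next estimate belongs to the theory of Ionescu and Wainger \cite{IW}; compare \cite{BM,KMPW}. We need a version with a majorant, so we prove it directly.

\begin{lemma}[Moment bound]\label{lem:moment}
Let $Q,R$ be positive integers, let $\lambda>0$, and let $|F|\leq\nu$ on $[H]$. Suppose that $\widehat\nu(0)\leq\lambda$, and that $|\widehat\nu(\alpha)|\leq\lambda R^{-4}$ for every $\alpha\neq0$ whose order is at most $R^3$ and coprime to $Q$. Then for every $\xi>0$ and every set $\CS\subset[R]$ of integers coprime to $Q$,
\[
\Bigl\|\sum_{s\in\CS}F_s\Bigr\|_p\ll_\xi\lambda R^\xi.
\]
\end{lemma}

\begin{proof}
Normalize so that $\lambda=1$, and write $X\lessapprox X'$ if $X\ll_\xi R^\xi X'$ for all $\xi>0$. We use the divisor bound, and also the fact that for $k\leq R^p$ the number of $t\leq R$ composed of primes $\ell\mid k$ is at most $R^\xi\prod_{\ell\mid k}(1-\ell^{-\xi})^{-1}$, which is $\lessapprox1$.

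Let $t\leq R$ be coprime to $Q$, let $x\in\Z$, and put
\[
c_{t,x}(\alpha)=t\,\E_{n\in[H]}F(n)1_{n\equiv x\,(t)}e(-\alpha n).
\]
Let $\alpha$ range over the frequencies of order at most $R$ and coprime to $tQ$; there are at most $R^2$ of them. The weight $\nu'(n)=t\nu(n)1_{n\equiv x\,(t)}$ has mean at most $2$, and $|\widehat{\nu'}(\alpha-\alpha')|\leq R^{-3}$ for $\alpha\neq\alpha'$. So the Gram matrix of these characters in $L^2(\nu')$ has norm at most $3$, and Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_\alpha|c_{t,x}(\alpha)|^2\leq6.
\end{equation}

Let $\Sigma=\sum_{s\in\CS}F_s^2$. For $k\leq R^p$, let $\E[\,\cdot\mid k]$ denote conditional expectation given $x\bmod k^R$. Factor $s\in\CS$ as $tv$, with $t$ composed of primes dividing $k$ and with $(v,k)=1$. By M\"obius inversion,
\[
F_{tv}(x)=\sum_{t'\mid t}\mu(t/t')\sum_{\alpha\text{ of order }v}c_{t',x}(\alpha)e(\alpha x).
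\]
Apply Cauchy--Schwarz in $t'$ and orthogonality in $\alpha$, sum over $v$ using \eqref{eq:bessel}, and then sum over $t$. This gives $\E[\Sigma\mid k]\lessapprox1$ pointwise. Hence, for $0\leq j<p/2$,
\[
\E\Sigma^{j+1}=\sum_{s_1,\dots,s_j\in\CS}\E\bigl(F_{s_1}^2\cdots F_{s_j}^2\,\E[\Sigma\mid s_1\cdots s_j]\bigr)\lessapprox\E\Sigma^j,
\]
and so $\E\Sigma^{p/2}\lessapprox1$.

Let $G_v$ be the sum of $F_s$ over the $s\in\CS$ with radical $v$. Then $\sum_vG_v^2\lessapprox\Sigma$. The mean of $G_{v_1}\cdots G_{v_p}$ vanishes if some prime divides exactly one $v_j$. Every other tuple can be written as $v_j=\prod_{I\ni j}v_I$, where $I$ ranges over the subsets of $[p]$ with at least two elements. Each variable $v_I$ occurs in at least two factors, so Cauchy--Schwarz in each variable in turn gives the pointwise bound
\[
\sum_{(v_I)}\prod_{j=1}^p\bigl|G_{\prod_{I\ni j}v_I}\bigr|\leq\prod_{j=1}^p\Bigl(\sum_{(v_I)_{I\ni j}}G_{\prod_{I\ni j}v_I}^2\Bigr)^{1/2}\lessapprox\Sigma^{p/2}.
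\]
Taking means completes the proof.
\end{proof}

\section{Local factors and sparse weights}\label{sec:relative}

We now approximate functions by their projections to local factors, with an error that is small relative to a sparse majorant. The decomposition by denominators and the passage to complete averages follow the pattern of \cite{KMT}.

Write $\CN=[-K,K]^D\cap\Z^D$. We shall twice use the following consequence of Cramer's rule.

\begin{lemma}\label{lem:cramer}
Let $n_1,\dots,n_t\in\CN$ be linearly independent, and put $A=(DK)^D$. There is a positive integer $\Delta\leq A$ such that every $n\in\CN$ in their rational span satisfies $\Delta n=\sum_hc_hn_h$ with integers $|c_h|\leq A$.
\end{lemma}

\begin{proof}
Take $\Delta$ to be the absolute value of a nonzero $t\times t$ minor.
\end{proof}

For $\beta\in\Q^D$, a \emph{$(\beta,K)$-weight} is a function $\nu:\Z\to[0,1]$ of the form $\nu(x)=\sum_{n\in\CN}a_ne(x\,n\cdot\beta)$ with $\sum|a_n|\leq1$. Given $Q$ and $M$, put $H_i=\lfloor M^{d_i-1/10}\rfloor$. Let $\Pi_i$ be the projection to the local factor obtained by splitting the intervals $(kQH_i,(k+1)QH_i]$, $k\in\Z$, into classes modulo $Q$.

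\begin{proposition}[Relative regularity lemma]\label{prop:regularity}
There is a constant $B\ll1$ for which the following holds. Let $\beta\in\Q^D$ and $\eta,\tau\in(0,1/2)$, let $K,q$ be positive integers, and let $Z\geq\max(D,1/\eta,\log K,\log(1/\tau))$. Suppose that
\begin{equation}\label{eq:Qstar}
M\geq Q_*^B,\qquad\text{where }Q_*=q^b\exp\bigl((\omega(q)+1)Z^B\bigr).
\end{equation}
Then there is a positive integer $Q$ with
\begin{equation}\label{eq:Q}
q\mid Q,\qquad Q\leq Q_*,\qquad\omega(Q)\leq\omega(q)+Z^B,
\end{equation}
such that for every full family, all $(\beta,K)$-weights $\nu_0,\dots,\nu_d$ and all functions $|F_i|\leq\nu_i$,
\[
\bigl|\Lambda_{q[M]}(F_0,\dots,F_d)-\Lambda_{q[M]}(\Pi_0F_0,\dots,\Pi_dF_d)\bigr|\leq\eta\Lambda_{q[M]}(\Pi_0\nu_0,\dots,\Pi_d\nu_d)+\tau.
\]
\end{proposition}

\begin{proof}
Let $B_1$ be a large constant, and take $B$ large in terms of $B_1$. Put $R=\lceil\tau^{-B_1}\rceil$, $w=\eta^{-B_1}$ and $A=(DK)^D$. Each of $q,R,w,DA$ is at most $Q_*$. So every bounded power of these quantities that occurs below is negligible compared with $M^{1/10}$.

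\smallskip
\emph{Step 1: choice of the modulus.}
For a set $\CP$ of primes, let $Q$ be $q^b$ times the product, over $\ell\in\CP$, of the largest power of $\ell$ not exceeding $R^3Aw$. Initially $\CP$ consists of the primes that divide $q$ or are at most $w$. We enlarge $\CP$ until
\begin{equation}\label{eq:gap}
\|Qn\cdot\beta-\alpha\|\geq M^{-1/2}
\end{equation}
for all $n\in\CN$ and all $\alpha\neq0$ whose order is at most $R^3$ and coprime to $Q$.

If \eqref{eq:gap} fails for some $n$ and some $\alpha$ of order $s$, append $n$ to a list, which is initially empty. Then add to $\CP$ the prime factors of $s$ and those of the integer $\Delta$ that Lemma \ref{lem:cramer} attaches to the new list. The new $Q$ is a multiple of $s$ times the old one, and its prime factors are exactly the members of $\CP$. A round adds at most $\log_2(R^3A)$ primes, so \eqref{eq:Q} holds throughout the first $D$ rounds. During these rounds each listed vector $n_h$ satisfies $\|Qn_h\cdot\beta\|\leq Q_*M^{-1/2}$.

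We check that the list stays linearly independent. If a new offending $n$ lay in the span of the current list, then with the current $\Delta$ (equal to $1$ for the empty list) we would have
\[
\|\Delta\alpha\|\leq AM^{-1/2}+DAQ_*M^{-1/2}<R^{-3}.
\]
This is impossible, because $\Delta$ is coprime to $s$ and so $\Delta\alpha$ has order $s\in(1,R^3]$. The process therefore stops after at most $D$ rounds.

\smallskip
\emph{Step 2: moments on an atom.}
Let $\{x_0+Qn:n\in[H_i]\}$ be an atom for $\Pi_i$. Regard $F_i$ and $\nu_i$ on it as functions $F$ and $\nu$ of $n$. For $\alpha$ as in \eqref{eq:gap}, summing geometric series gives $|\widehat\nu(\alpha)|\leq M^{1/2}/H_i\leq\tau R^{-4}$. Let $\lambda_i$ be the value of $\Pi_i\nu_i+\tau$ on the atom. By Lemma \ref{lem:moment},
\begin{equation}\label{eq:moments}
\Bigl\|\sum_{s\in\CS}F_s\Bigr\|_p\ll\lambda_iV^{c/(2d+2)}
\end{equation}
whenever $\CS$ consists of integers $s\leq\min(V,R)$ coprime to $Q$. Define $F_i^\sharp$ atom by atom by
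\[
F_i^\sharp(x_0+Qn)=\sum_{s\leq R,\ (s,Q)=1}F_s(n).
\]
This is a sum of at most $R^2$ characters with $1$-bounded coefficients, and its constant term is $\Pi_iF_i$. Expanding the $p$th power shows that its mean over $n\in[H_i]$ differs from its mean over a period by $O(R^{3p}/H_i)$. Hence $\|F_i^\sharp\|_p\ll R^{c/(2d+2)}$.

\smallskip
\emph{Step 3: removing the minor arcs.}
Given $s\leq R$, write $s=s's''$, with $s'$ composed of primes in $\CP$ and $(s'',Q)=1$. Then $s'q^b\mid Q$. Splitting each atom according to $n\bmod s''$ gives a local factor $\CB$ whose modulus $Qs''$ is divisible by $sq^b$. Its atoms have diameter at most $QH_i\leq(qR)^{-b-1}M^{d_i}$.

On an atom for $\Pi_i$, the Fourier coefficients of $F_i-F_i^\sharp$ at frequencies of order dividing $s''$ are $O(R^4/H_i)$. Therefore $\|\Pi_\CB(F_i-F_i^\sharp)\|_1\leq1/R$. Telescoping and applying Lemma \ref{lem:unbounded}(1) to the normalized functions, we obtain
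\[
\Lambda_{q[M]}(F_0,\dots,F_d)=\Lambda_{q[M]}(F_0^\sharp,\dots,F_d^\sharp)+O(R^{-c/2}).
\]
The error is at most $\tau/4$ if $B_1$ is large.

\smallskip
\emph{Step 4: removing the nontrivial denominators.}
Let $T=\lfloor M^{1/2}\rfloor$. After discarding a proportion $O(QT/M)$ of the values of $y$, tile $\Z\times q[M]$ periodically by boxes $(x'+Q[T])\times(y'+Q[T])$. On a box, $x+P_i(y)$ stays in one class modulo $Q$ and varies by $O(QTq^dM^{d_i-1})$. Call the box good if for each $i$ these points lie in a single atom for $\Pi_i$. All but a proportion $O(q^dM^{-2/5})$ of the boxes are good. Since $|F_i^\sharp|\leq R^2$, the points outside good boxes contribute at most $\tau/8$ to the count for $(F_i^\sharp)$, and likewise to the count for $(\Pi_iF_i)$.

Fix a good box. On the atom $x_i+Q[H_i]$ that contains the points $x+P_i(y)$, the function $F_i^\sharp$ agrees with
\[
\phi_i(x)=\sum_{s\leq R,\ (s,Q)=1}F_s\bigl(\overline Q(x-x_i)\bigr),
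\]
where $F$ belongs to this atom and $\overline Q$ is an inverse of $Q$ modulo all the $s$ that occur. The product $\prod_i\phi_i(x+P_i(y))$ expands into at most $R^{2d+2}$ terms. Each term has a period in $x$ and $y$ that is at most $R^{d+1}$ and coprime to $Q$. So the mean over the box is
\[
\Lambda_\infty(\phi_0,\dots,\phi_d)+O(R^{3d+3}/T).
\]

Let $\phi_i^V$ be the part of $\phi_i$ with $s\leq V$, where $V$ is a power of $2$. The substitution $x\mapsto\overline Q(x-x_i)$ preserves norms and the orders of frequencies. Thus $\phi_i^V$ and $\phi_i^V-\phi_i^{V/2}$ obey \eqref{eq:moments}, and the latter has mean zero on every class to a modulus at most $V/2$. By telescoping and Lemma \ref{lem:unbounded}(2),
\[
\Lambda_\infty(\phi_0^V,\dots,\phi_d^V)-\Lambda_\infty(\phi_0^{V/2},\dots,\phi_d^{V/2})\ll V^{-c/2}\lambda_0\cdots\lambda_d\qquad(V\geq2).
\]
The left side vanishes for $V\leq w$, since every prime up to $w$ divides $Q$. Summing over $V$, we find that $\Lambda_\infty(\phi_0,\dots,\phi_d)$ differs from the product of the constant terms by $O(w^{-c/2}\lambda_0\cdots\lambda_d)$. The mean of $\lambda_0\cdots\lambda_d$, taken over all boxes with the others counted as zero, is at most $\Lambda_{q[M]}(\Pi_0\nu_0,\dots,\Pi_d\nu_d)+O(\tau)$. The proposition follows if $B_1$ is large enough.
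\end{proof}

\section{Polynomial Bohr sets}\label{sec:bohr}

For $\gamma\in\Q^D$, the (linear) \emph{Bohr set} of rank $D$, radius $\rho<1/2$, modulus $q$ and length $L$ is
\[
\Bohr(\gamma,\rho,q,L)=\{u\in q\Z:\ |u|\leq L,\ \|u\gamma\|\leq\rho\}.
\]
If $U$ is such a set, $U^{(\sigma)}$ is obtained by multiplying its radius and length by $\sigma$.

On $\T^D$ we use the kernel $\Psi(\theta)=\prod_{a=1}^D\cos^{2K}(\pi\theta_a)$. Its Fourier coefficients are nonnegative, are supported on $\CN$, and sum to $1$. Moreover,
\begin{equation}\label{eq:kernel}
\int\Psi\geq(2K+1)^{-D},\qquad0\leq\Psi(\theta)\leq e^{-4K\|\theta\|^2}.
\end{equation}

\subsection{Size}
Bounds of the following kind are known from the work of Schmidt \cite{Sc}, Green and Tao \cite{GT}, and Lyall and Magyar \cite{LM2}. We include a short proof.

\begin{lemma}\label{lem:schmidt}
For $\rho\in(0,1/2)$ there is $\zeta=(\rho/D)^{O(D^2)}$ such that $|Y(\gamma,\rho,q,M)|\geq\zeta M$ for all $\gamma\in\Q^D$, all $q$ and all $M\geq1/\zeta$.
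\end{lemma}

\begin{proof}
Let $\theta(z)=((qz)^j\gamma)_{1\leq j\leq d}$. Define $\CN$, $A$ and $\Psi$ in dimension $dD$, and put $\tau=\frac13(2K+1)^{-dD}$. Choose $K=(D/\rho)^{O(1)}$ so that $e^{-4K\rho^2}\leq\tau$.

We maintain a linearly independent list in $\CN$ and positive integers $v,L$ with $vL\leq M$, starting from the empty list, $v=1$ and $L=M$. Write $n\cdot\theta(vz)=\sum_j\alpha_j(n)z^j$. We require that $\|\alpha_j(n)\|\leq L^{-j}/(4d)$ for all $j$ and all $n\in\CN$ in the span of the list.

Suppose that some $n\in\CN$ outside the span has $|\E_{z\in[L]}e(n\cdot\theta(vz))|>\tau$. Weyl's inequality \cite[Lemma 1.1.16]{Tao} gives a positive integer $s\leq\tau^{-O(1)}$ with $\|s\alpha_j(n)\|\leq\tau^{-O(1)}L^{-j}$ for all $j$. Append $n$ to the list. By Lemma \ref{lem:cramer}, every $n'\in\CN$ in the new span has $\|\Delta s\alpha_j(n')\|\leq(A/\tau)^{O(1)}L^{-j}$. So the requirement is restored on replacing $v$ by $\Delta sv$ and dividing $L$ by a factor $(A/\tau)^{O(1)}$.

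This happens at most $dD$ times, so we finish with $L\geq(\rho/D)^{O(D^2)}M$. For $z\in[L]$, the terms of $\Psi(\theta(vz))$ with $n$ in the span have nonnegative real part. The other terms contribute at most $\tau$ to the mean. Hence $\E_{z\in[L]}\Psi(\theta(vz))\geq2\tau$. By \eqref{eq:kernel}, at least $\tau L$ values of $z$ satisfy $\|\theta(vz)\|\leq\rho$, and each gives an element $qvz$ of the Bohr set.
\end{proof}

\subsection{The inverse theorem}

\begin{theorem}[Inverse theorem on polynomial Bohr sets]\label{thm:relative}
There is a constant $B\ll1$ for which the following holds. Let $\gamma\in\Q^D$ and $\eta,\rho\in(0,1/2)$, let $Z\geq\max(D,1/\eta,\log(1/\rho))$, and assume \eqref{eq:Qstar}. Then there are $\rho'\in[\rho/2,\rho]$ and a Bohr set $U\subset\Bohr(\gamma,\rho,q,M)$ with these properties.
\begin{enumerate}
\item $U$ has rank $D$, radius at least $(\eta\rho/D)^B$, length $M^{1/2}$, and a modulus $Q$ satisfying \eqref{eq:Q}.
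\item Let $Y=Y(\gamma,\rho',q,M)$. For every full family, all $1$-bounded $f_0,\dots,f_d$ and all $u\in U$, translating any one $f_i$ by $u$ changes $\Lambda_Y(f_0,\dots,f_d)$ by $O(\eta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\zeta<1/2$ from Lemma \ref{lem:schmidt} for the radius $\rho/2$. Let $\sigma$ be a small constant multiple of $\eta\rho/\log(1/\zeta)$. As the radius grows from $\rho/2$ to $\rho$, the size of the polynomial Bohr set grows by a factor of at most $1/\zeta$. So there is $\rho'\in[\rho/2+\sigma,\rho-\sigma]$ for which the shell
\[
Y(\gamma,\rho'+\sigma,q,M)\setminus Y(\gamma,\rho'-\sigma,q,M)
\]
has at most $\eta|Y|$ elements.

There is a positive integer $\Delta_0\ll1$ such that for every full family and $1\leq j\leq d$ we have $\Delta_0y^j=\sum_{i\geq1}c_{ji}P_i(y)$, with integers $c_{ji}\ll1$. Put $c_{j0}=-\sum_{i\geq1}c_{ji}$ and $\beta=\gamma/\Delta_0$. Then
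\begin{equation}\label{eq:linear}
y^j\gamma=\sum_{i=0}^dc_{ji}(x+P_i(y))\beta.
\end{equation}
Let $\Omega$ be the set of $\theta=(\theta_0,\dots,\theta_d)\in(\T^D)^{d+1}$ such that $\|\sum_ic_{ji}\theta_i\|\leq\rho'$ for all $j$. Let $\sigma'$ be a small constant multiple of $\sigma$. Write $\mathfrak m=\int\Psi$, and use \eqref{eq:kernel} to choose $K=(D/\eta\rho)^{O(1)}$ with $\Psi/\mathfrak m\leq\eta\zeta$ outside the ball of radius $\sigma'$. Apply Proposition \ref{prop:regularity} with $\tau=\eta\zeta\mathfrak m^{d+1}$ and with $Z^{O(1)}$ in place of $Z$, obtaining $Q$. Set $U=\Bohr(\beta,\sigma',Q,M^{1/2})$. This set is contained in $\Bohr(\gamma,\rho,q,M)$ and satisfies (1).

Let $u_0,\dots,u_d\in U$. The quantity
\[
\mathfrak m^{-d-1}\int_\Omega\prod_{i=0}^d\Psi\bigl((x+P_i(y)+u_i)\beta-\theta_i\bigr)\,d\theta
\]
lies in $[0,1]$. By \eqref{eq:linear}, it equals $1_Y(y)+O(\eta\zeta)$ for every $y\in q[M]$ outside the shell. Define the $(\beta,K)$-weights $\nu_i^\theta(x)=\Psi(x\beta-\theta_i)$, and put $F_i^\theta=f_i\nu_i^\theta$. Since $|Y|\geq\zeta M$,
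\begin{equation}\label{eq:unfold}
\mathfrak m^{-d-1}\int_\Omega\Lambda_{q[M]}\bigl((F_i^\theta(\cdot+u_i))_i\bigr)\,d\theta=\frac{|Y|}M\Bigl(\Lambda_Y\bigl((f_i(\cdot+u_i))_i\bigr)+O(\eta)\Bigr).
\end{equation}

Translating a $1$-bounded function by $u\in U$ changes its image under $\Pi_i$ by at most $2M^{1/2}/H_i\leq\tau$. Also, Proposition \ref{prop:regularity} applied to the weights themselves gives
\[
\Lambda_{q[M]}\bigl((\Pi_i\nu_i^\theta)_i\bigr)\leq2\Lambda_{q[M]}\bigl((\nu_i^\theta)_i\bigr)+2\tau.
\]
Now apply the proposition before and after translating one $F_i^\theta$, together with its weight, by $u$. The two counts differ by $O(\eta\Lambda_{q[M]}((\nu_i^\theta)_i)+\tau)$. Integrate this over $\Omega$ and multiply by $\mathfrak m^{-d-1}$. By \eqref{eq:unfold} with all $f_i=1$, the result is $O(\eta|Y|/M)$. Two more uses of \eqref{eq:unfold} give (2).
\end{proof}

\subsection{Control of individual differences}
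For a probability measure $\kappa$ on $\Z$, write $\kappa f(x)=\E_{u\sim\kappa}f(x+u)$. Say that $\kappa$ is \emph{$\eta$-invariant} under a set $U$ if $\sum_u|\kappa(u+v)-\kappa(u)|\leq\eta$ for all $v\in U$. The next lemma is Bourgain's regularization \cite{Bo}.

\begin{lemma}\label{lem:regular}
Let $\eta\in(0,1)$. A Bohr set $U$ of rank $D$ supports a probability measure that is $\eta$-invariant under $U^{(\sigma)}$, where $\sigma=\eta/(100D)$.
\end{lemma}

\begin{proof}
Dividing the range of $u$ and of each coordinate of $u\gamma$ into four equal parts shows that $|U|\leq4^{D+1}|U^{(1/2)}|$. Hence $|U^{(t+\sigma)}|\leq(1+\eta/2)|U^{(t)}|$ for some $t\in[1/2,1-\sigma]$. Take the uniform measure on $U^{(t)}$.
\end{proof}

For $\bP\in\CF$, write $I_\bP(f;y)=\E_x\prod_{i=0}^mf(x+P_i(y))$.

\begin{lemma}[Variance bound]\label{lem:variance}
Let $Y,U,\eta$ be as in Theorem \ref{thm:relative}, and let $f_1,\dots,f_r:\Z\to[0,1]$. There is a Bohr set $U'$, obtained from $U^{(\eta^2/100D)}$ by adjoining at most $r\eta^{-2}$ frequencies, such that
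\[
\E_{y\in Y}\bigl|I_\bP(f_t;y)-I_\bP(\kappa f_t;y)\bigr|^2\ll\eta
\]
for every $t$, every $\bP\in\CF$ and every probability measure $\kappa$ on $U'$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:regular}, $U$ supports a probability measure $\kappa'$ that is $\eta^2$-invariant under $U^{(\eta^2/100D)}$. Let $\widehat{\kappa'}(\alpha)=\E_{u\sim\kappa'}e(\alpha u)$ and $S=\{\alpha\in\Q/\Z:|\widehat{\kappa'}(\alpha)|\geq\eta\}$. Then $|e(\alpha v)-1|\leq\eta$ for $\alpha\in S$ and $v\in U^{(\eta^2/100D)}$.

For each $f=f_t$, give $\Q/\Z$ the measure $|\widehat f|^2$, whose total mass is at most $1$. Greedily choose at most $\eta^{-2}$ translates $\alpha_l+S$, with union $S_f$, such that every translate of $S$ has mass at most $\eta^2$ outside $S_f$. Adjoin all the frequencies $\alpha_l$ to form $U'$. The function $h=f-\kappa f$ is $1$-bounded. It satisfies $|\widehat h|\leq2|\widehat f|$ everywhere, and $|\widehat h|\ll\eta|\widehat f|$ on $S_f$. So every translate of $S$ has $|\widehat h|^2$-mass $O(\eta^2)$, and
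\begin{equation}\label{eq:mixing}
\E_{u,u'\sim\kappa'}\bigl|\E_xh(x+u)h(x+u')\bigr|^2=\sum_{\alpha,\alpha'}|\widehat h(\alpha)|^2|\widehat h(\alpha')|^2|\widehat{\kappa'}(\alpha-\alpha')|^2\ll\eta^2.
\end{equation}

Extend $\bP$ to a full family, placing the function $1$ in the new positions. By telescoping, it suffices to bound the mean square over $Y$ of $\E_x\prod_ig_i(x+P_i(y))$, where the $g_i$ are $1$-bounded and one of them is $h$. Put $g^{[a]}(x)=g(x)g(x+a)$. This mean square equals $\E_a\Lambda_Y(g_0^{[a]},\dots,g_d^{[a]})$, with $a$ running over a common period. By Theorem \ref{thm:relative}, replacing $h^{[a]}$ by $\kappa'h^{[a]}$ costs $O(\eta)$. What remains is at most $(\E_a\|\kappa'h^{[a]}\|_2^2)^{1/2}$, which is the square root of the left side of \eqref{eq:mixing}.
\end{proof}

\section{Simultaneous popular differences}\label{sec:popular}

The following inequality takes the place of Schur's inequality in \cite{FP,FPZ}.

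\begin{lemma}\label{lem:convex}
Let $2\leq k\leq d+1$. Let $X,X_1,\dots,X_k$ be random variables with values in $[0,1]$, and suppose that the law of each $X_i$ is within $\eta$ of the law of $X$ in total variation. Then, with $a=\E X$,
\[
\E X_1\cdots X_k\geq a^k-2^k(\E X^k-a^k)-O(\eta).
\]
\end{lemma}

\begin{proof}
For $t\geq0$ and $2\leq s\leq k$ we have
\[
\psi(t):=t^k-a^k-ka^{k-1}(t-a)=(t-a)^2\sum_{j=0}^{k-2}(k-1-j)t^ja^{k-2-j}\geq a^{k-s}|t-a|^s.
\]
Expand $\prod_i(a+(X_i-a))$. By the arithmetic--geometric mean inequality, the term indexed by $S\subset[k]$ with $|S|\geq2$ is at most $|S|^{-1}\sum_{i\in S}\psi(X_i)$ in size. Now take expectations, using $\E(X_i-a)=O(\eta)$ and $\E\psi(X_i)=\E X^k-a^k+O(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bohr}]
Let $f_t$ be the $N$-periodic extension of $1_{A_t}$, and let $\delta_t$ be its mean. Put $J=\lceil C_1r\log(1/\eps)\rceil$ and $\eta=c_1\eps^3/r$, where $C_1$ is a large constant and $c_1$ is small in terms of $C_1$.

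\smallskip
\emph{The construction.}
For $0\leq j\leq J$ we define a Bohr set $W_j=\Bohr(\gamma_j,\rho_j,q_j,L_j)$ and a probability measure $\kappa_j$ that is $\eta$-invariant under $W_j$. Start with $W_0=\Bohr(0,1/4,2C_0+1,\sqrt N)$, of rank $1$, and let $\kappa_0$ be uniform on a sufficiently long interval.

Given $W_j$, apply Theorem \ref{thm:relative} with frequency $\gamma_j$, radius $\rho_j/(dC_0)$, modulus $q_j$ and $M_j=\lfloor L_j^{1/(2d)}\rfloor$. This gives a polynomial Bohr set $Y_j$ and a Bohr set $U_j\subset W_j$. Lemma \ref{lem:variance} gives $U_j'\subset U_j$. Lemma \ref{lem:regular}, applied to $U_j'$, gives $\kappa_{j+1}$ and $W_{j+1}$. In particular, $\kappa_{j+1}$ is supported on $U_j'\subset W_j$.

We check the parameters. All ranks are at most $D_*=1+Jr\eta^{-2}=(r/\eps)^{O(1)}$. Since $\rho_{j+1}\geq(\eta\rho_j/D_*)^{O(1)}$, we have $\log(1/\rho_j)\leq\eps^{-O(r)}$ for $j\leq J$. One value $Z=\eps^{-O(r)}$ therefore serves at every step. By \eqref{eq:Q}, $\omega(q_j)\leq\omega(q_0)+JZ^B$, and hence
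\[
\log q_{j+1}\leq b\log q_j+\eps^{-O(r)}.
\]
It follows that $\log q_j$ and $\log Q_*$ are always at most $\eps^{-O(r)}$. Finally, $L_{j+1}\geq(\eta/D_*)^{O(1)}M_j^{1/2}$. None of the implied constants depends on $C$. So if $C$ is large and $N\geq\exp(\eps^{-Cr})$, induction gives
\[
\log L_j\geq(5d)^{-j}\log L_0\geq\eps^{O(r)}\log N.
\]
Thus \eqref{eq:Qstar} holds at every step, and so does $dC_0(q_jM_j)^d\leq L_j$. The latter inequality gives
\begin{equation}\label{eq:inside}
P_i(y)\in W_j\qquad\text{for all }y\in Y_j,\ \bP\in\CF\text{ and }0\leq i\leq m.
\end{equation}
These bounds and Lemma \ref{lem:schmidt} show that each $Y_j$ has the parameters claimed in the theorem. Its elements exceed $2C_0$, so none of them is a root of a difference $P_i-P_l$ with $i\neq l$.

\smallskip
\emph{A lower bound for every $y\in Y_j$.}
Fix $t$ and $2\leq k\leq d+1$. Put $g_j=\kappa_jf_t$ and $E_j=\E g_j^k-\delta_t^k$, so that $0\leq E_j\leq1$. We have $\kappa_jg_{j+1}=\kappa_{j+1}g_j=g_j+O(\eta)$ pointwise. By Jensen's inequality, $E_{j+1}\geq E_j-C_2\eta$ for a constant $C_2$ depending only on $d$.

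Let $\bP\in\CF$ have $m+1=k$, and let $y\in Y_j$. For fixed $x$ and random $u\sim\kappa_j$, apply Lemma \ref{lem:convex} to $X=g_{j+1}(x+u)$ and the $k$ variables $g_{j+1}(x+u+P_i(y))$. Its hypothesis holds by \eqref{eq:inside}. Averaging over $x$ gives
\begin{equation}\label{eq:pointwise}
I_\bP(g_{j+1};y)\geq\delta_t^k+E_j-2^k(E_{j+1}-E_j)-O(\eta).
\end{equation}

\smallskip
\emph{Choice of $j$.}
Call $j<J$ bad for $(t,k)$ if $2^k(E_{j+1}-E_j)>E_j+\eps/2$. Our choice of $c_1$ ensures that $C_2\eta J\leq\eps/4$. The sequence $E_j+\eps/4+C_2\eta j$ is then nondecreasing and lies in $[\eps/4,2]$, and at a bad index it grows by a factor of at least $1+2^{-k}$. So each of the $rd$ pairs $(t,k)$ has $O_d(\log(1/\eps))$ bad indices. If $C_1$ is large, some $j<J$ is bad for no pair.

Take $Y=Y_j$ for this $j$. By Lemma \ref{lem:variance} and Chebyshev's inequality, all but a proportion $O(r\eta/\eps^2)\leq\eps$ of the $y\in Y$ satisfy
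\[
|I_\bP(f_t;y)-I_\bP(\kappa_{j+1}f_t;y)|\leq\eps/4\qquad\text{for all }t\text{ and all }\bP\in\CF.
\]
For these $y$, \eqref{eq:pointwise} gives $I_\bP(f_t;y)\geq\delta_t^{m+1}-3\eps/4-O(\eta)$. Since $|P_i(y)|\leq\sqrt N$, at most $2\sqrt N$ values of $x\in[N]$ give a configuration that leaves $[N]$. So $y$ is $\eps$-popular for $A_t$ and $\bP$.
\end{proof}

\section{Optimality of the bound}\label{sec:lower}

If $q\mid y$, then $x,x+y,x+2y+y^5$ is an arithmetic progression modulo $q^5$. This allows us to adapt the layered construction of Fox and Pham \cite{FP,FPZ}, using moduli that grow by fifth powers.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $K=625$. Let $J$ be the largest integer for which $q_0=K^{2J}$ satisfies $q_0^{-2}\geq8\eps$. Then $J$ is large and $J\gg\log(1/\eps)$. Define $q_{j+1}=q_j^5$, $b_j=q_j^4$ and $N=q_{rJ}$, so that $\log N\geq5^{rJ}\geq\eps^{-cr}$. Since $y^4\equiv0$ or $1\pmod5$, the three differences $y$, $y+y^5$ and $2y+y^5$ have the same $5$-adic valuation.

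Choose disjoint sets $V_0,\dots,V_{J-1}$ of nonzero classes modulo $q_0$, with $|V_i|=K^{J+i}$. For $j=(t-1)J+i$, where $1\leq t\leq r$ and $0\leq i<J$, let $S_j$ be the set of $u\in[q_j]$ whose class modulo $q_0$ lies in $V_i$. Then $q_j^{1/2}\leq|S_j|\leq q_j$. Choose $\xi_u\in\Z/b_j\Z$ for $u\in S_j$ so that:
\begin{enumerate}
\item[(a)] no sum $\sum c_u\xi_u$ over one, two or three distinct $u$, with integers $0<|c_u|\leq6$, is zero;
\item[(b)] $|\E_{u\in S_j}e(\xi_uz/b_j)|\leq q_j^{-1/8}$ whenever $b_j\nmid z$.
\end{enumerate}
Independent uniform choices work with positive probability. Indeed, (a) fails with probability $O(q_j^3/b_j)=O(1/q_j)$, and by Hoeffding's inequality (b) fails with probability $O(b_j\exp(-q_j^{1/4}/4))$.

Let $\psi(\theta)=\frac14(\cos2\pi\theta-\cos4\pi\theta)$. Define $h_j(u+q_js)=\psi(\xi_us/b_j)$ for $u\in S_j$ and $s\in\Z$, and let $h_j$ vanish on the other classes modulo $q_j$. This function has period $q_{j+1}$ and mean zero. Put
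\[
f_t(x)=\tfrac12\,1_{q_0\nmid x}+\sum_{(t-1)J\leq j<tJ}h_j(x).
\]
The $h_j$ in this sum have disjoint supports. So $f_t$ takes values in $[0,1]$, and its mean is $\delta=\frac12(1-1/q_0)$. Write $I_t(y)=\E_xf_t(x)f_t(x+y)f_t(x+2y+y^5)$. We claim that
\begin{equation}\label{eq:deficit}
\min_tI_t(y)\leq\delta^3-\tfrac14q_0^{-2}\qquad\text{whenever }N\nmid y.
\end{equation}

First observe that deleting all the $h_l$ with $q_l\nmid y$ does not change $I_t(y)$. To see this, take a term in the expansion that involves such an $h_l$, with $l$ maximal, and average over $x$ in one class modulo $q_l$. The factors other than $h_l$ are constant. The copies of $h_l$ are evaluated in distinct classes modulo $q_l$, so their product has mean zero by (a).

If $q_0\nmid y$, it follows that $I_t(y)=\frac18(1-3/q_0)\leq\delta^3-\frac14q_0^{-2}$.

Otherwise $y=q_jz$ with $b_j\nmid z$, for some $j=(t-1)J+i<rJ$. Delete the $h_l$ with $l>j$. The three points now lie in one class modulo $q_j$, and $q_{j+1}\mid y^5$. On the class of $u\in S_j$ the mean of the product is
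\[
\E_s\prod_{l=0}^2\Bigl(\tfrac12+\psi\bigl(\xi_u(s+lz)/b_j\bigr)\Bigr).
\]
Expand the three factors into frequencies $c_0,c_1,c_2\in\{0,\pm1,\pm2\}$. By (a), only the terms with $c_0+c_1+c_2=0$ survive, and they carry the phase $e((c_2-c_0)\xi_uz/b_j)$. The terms with $c_0=c_2$ contribute $\frac18-\frac1{256}$. In the others $5\nmid c_2-c_0$, so by (b) their average over $u\in S_j$ is $O(q_j^{-1/8})$. The mean of the product over the classes in $V_i$ is therefore at most $\frac18-\frac1{300}$. The product is at most $1$ on $V_0,\dots,V_{i-1}$, and at most $\frac18$ on all remaining classes. Hence
\[
I_t(y)\leq\frac18+\frac{K^{J+i}}{q_0}\Bigl(\frac1{624}-\frac1{300}\Bigr)\leq\frac18-\frac{K^J}{600q_0}\leq\delta^3-\frac14q_0^{-2}.
\]
This proves \eqref{eq:deficit}.

Finally, form $A_t$ by including each $x\in[N]$ independently with probability $f_t(x)$. For $y\neq0$, the expected number of configurations in $A_t$ with difference $y$ is at most $NI_t(y)$, and each element affects this number by at most $3$. By the bounded differences inequality and a union bound, we can choose each $A_t$ so that $\bigl||A_t|-\delta N\bigr|\leq N^{2/3}$ and so that this number is at most $NI_t(y)+N^{2/3}$ for all $0<|y|<N$. Since $N\geq q_0^{5^J}$, these errors are negligible compared with $q_0^{-2}N$. By \eqref{eq:deficit}, each such $y$ fails to be $\eps$-popular for some $A_t$. For $|y|\geq N$ there are no configurations at all.
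\end{proof}

\end{document}
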